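\documentclass[oneside,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\nbd}[2]{\mathcal{N}_{#2}({#1})}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title[Quasiconvexity and limit sets]
      {A short proof of the invariance of quasiconvexity and limit sets
       for spaces with isolated flats}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hruska proved that, in a group acting geometrically on a $\CAT(0)$ space
with isolated flats and the Relative Fellow Traveller Property, the
quasiconvex subgroups are exactly the undistorted ones, and that the limit
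set of such a subgroup depends only on its isomorphism type.
We deduce both theorems from a single application of the Flat Torus Theorem,
made in the given space for the first theorem and in a product of two spaces
for the second.  The proof needs neither the periodicity of flats nor any
result about quasiflats.  In the second theorem, only one of the two spaces
being compared is required to have isolated flats.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

Quasigeodesics in a $\delta$--hyperbolic space stay close to geodesics.
For this reason the boundary and the quasiconvex subgroups of a word
hyperbolic group can be read off from any one of its geometric actions
(\cite{Gromov87,Short91}).
For $\CAT(0)$ groups both may change with the action; for the boundary this
is a theorem of Croke--Kleiner (\cite{CrokeKleiner00}).

Hruska showed in \cite{Hruska05} that the hyperbolic picture survives for
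$\CAT(0)$ spaces with isolated flats and the Relative Fellow Traveller
Property, two conditions from \cite{Hruska04} that are recalled in
Sections \ref{sec:IsolatedFlats} and~\ref{sec:rftp}.
The purpose of this article is to give a short proof of his two main
theorems.  Given a geometric action of~$G$ on~$X$, call a subgroup
$H \le G$ \emph{quasiconvex} if it has a quasiconvex orbit in~$X$.

\begin{theorem}[Quasiconvexity is intrinsic]
\label{thm:Quasiconvex}
Suppose $G$ acts geometrically on a $\CAT(0)$ space~$X$ having isolated flats
and the Relative Fellow Traveller Property.
A finitely generated subgroup $H \le G$ is quasiconvex if and only if it is
quasi-isometrically embedded in~$G$.
\end{theorem}

The second theorem concerns the \emph{limit set} $\Lambda H$, which consists
of the points of the visual boundary at which an orbit of~$H$ accumulates.
In \cite{Hruska05} the two geometric hypotheses are imposed on both $X_1$
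and~$X_2$.  We need them only on one side.

\begin{theorem}[Limit sets are intrinsic]
\label{thm:LimitSet}
For $i=1,2$, suppose $G_i$ acts geometrically on a $\CAT(0)$ space~$X_i$ with
basepoint~$x_i$, and let $H_i \le G_i$ be quasiconvex.
Assume that $X_1$ has isolated flats and the Relative Fellow Traveller
Property.  Then for every isomorphism $\eta\colon H_1 \to H_2$ there is an
$\eta$--equivariant homeomorphism
$\partial\eta \colon \Lambda H_1 \to \Lambda H_2$ such that
$\eta(h_n)x_2 \to \partial\eta(\xi)$ whenever
$h_n x_1 \to \xi \in \Lambda H_1$.
\end{theorem}

Along the way we recover the following theorem of \cite{Hruska05}, which was
also found by Kleiner in unpublished work of 1997.

\begin{theorem}[Equivariant Fellow Traveller Property]
\label{thm:Equivariant}
Suppose $G$ acts geometrically on $\CAT(0)$ spaces $X$ and~$Y$, the first of
which has isolated flats and the Relative Fellow Traveller Property.
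For each $G$--equivariant quasi-isometry $f\colon X \to Y$ there is a
constant~$D$ such that the image of every geodesic is at Hausdorff distance at
most~$D$ from a geodesic.
\end{theorem}

The only earlier proofs of Theorems \ref{thm:Quasiconvex}
and~\ref{thm:LimitSet} that we know are the original ones.
Hruska--Kleiner later used asymptotic cones to show that the Relative Fellow
Traveller Property is automatic in this setting, and then quoted
\cite{Hruska05} for the two theorems (\cite[\S 4.1]{HruskaKleiner05}).
We keep the hypothesis as in \cite{Hruska05}, and we neither use nor reprove
their result.

The original argument first shows that maximal flats are periodic.
For each path that runs along a flat and stays near an orbit of~$H$, it then
builds an abelian subgroup of~$H$ and a subflat in which the orbits of that
subgroup are uniformly dense.
To compare two actions, it carries the subflat to the second space, proves that
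quasiflats lie near flats, finds a matching subflat there, and approximates the
map between the two subflats by an affine map.

We replace all of these steps with Lemma~\ref{lem:Linked}.
It says that if $hx$ and $kx$ are near a common flat of~$X$, then the geodesic
$[hz,kz]$ stays near the orbit $Hz$ in \emph{every} proper $\CAT(0)$ space~$Z$
on which $H$ acts properly discontinuously by semisimple isometries.
The reason is that $h^{-1}k$ lies in one of finitely many cosets of free
abelian subgroups.  Since there are only finitely many, no uniform estimates
are required, and the path from $hx$ to $kx$ plays no role.
Taking $Z=X$ gives Theorem~\ref{thm:Quasiconvex} in
Section~\ref{sec:Invariance}.
Taking $Z$ to be the product of the two spaces gives the comparison of
geodesics in Section~\ref{sec:Equivariance}, in both directions at once.
In Section~\ref{sec:LimitSets} we obtain the boundary map from its graph,
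which is compact, so that continuity needs no separate argument.

Several of the ingredients are borrowed.
The pigeonhole step in Lemma~\ref{lem:Linked} is a version of the one that
Ballmann--Brin and Wise used to show that flats are periodic
(\cite{BallmannBrin94,Wise96}) and that Hruska adapted to subgroups.
The condition on geodesics in Proposition~\ref{prop:Between} is essentially
the one that Hosaka showed to yield a boundary homeomorphism in the case of
cocompact actions (\cite{Hosaka}).
Diagonal actions on products have been used to compare two $\CAT(0)$ actions by
Guilbault--Mooney and by Dey--Liu (\cite{GuilbaultMooney,DeyLiu}).
The proofs below rely on none of these articles.  They use only the textbook
facts stated in Section~\ref{sec:Preliminaries}.

\section{Geometric preliminaries}
\label{sec:Preliminaries}

We follow the conventions of \cite{BH99} and write $\nbd{A}{r}$ for the closed
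$r$--neighborhood of~$A$.
A \emph{geometric} action is a cocompact action by isometries that is properly
discontinuous, meaning proper in the sense of \cite[I.8.2]{BH99}.
If $G$ acts geometrically on a $\CAT(0)$ space~$X$, then $X$ is proper, $G$ is
finitely generated, the orbit maps $G \to X$ are quasi-isometries, and each
$g \in G$ is \emph{semisimple}, that is, $p \mapsto d(p,gp)$ attains its
infimum (\cite[I.8.4, I.8.19, II.6.10]{BH99}).

\subsection{CAT(0) spaces}
\label{subsec:CAT0}

In a $\CAT(0)$ space, the distance between two constant speed geodesics is a
convex function of time.
If $E$ is a complete convex subset, then $d(\cdot,E)$ is convex, so that each
$\nbd{E}{r}$ is convex, and the nearest point projection onto~$E$ is
continuous (\cite[II.2.2--II.2.5]{BH99}).
The \emph{broken geodesic} through $p_0,\dots,p_m$ is the concatenation of the
segments $[p_{j-1},p_j]$.

\begin{lemma}\label{lem:Broken}
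If points $p_0,\dots,p_m$ of a $\CAT(0)$ space all lie within~$R$ of
$\gamma=[p_0,p_m]$, then the broken geodesic~$\sigma$ through them is at
Hausdorff distance at most~$R$ from~$\gamma$.
\end{lemma}

\begin{proof}
We have $\sigma \subseteq \nbd{\gamma}{R}$ by convexity.
The projection of~$\sigma$ to~$\gamma$ is connected and contains both
endpoints, so it is all of~$\gamma$.  Hence $\gamma\subseteq\nbd{\sigma}{R}$.
\end{proof}

\begin{definition}[Admissible action]
An action of a group on a proper $\CAT(0)$ space is \emph{admissible} if it is
properly discontinuous and by semisimple isometries.
\end{definition}

The restriction of a geometric action to any subgroup is admissible.
If $H$ acts admissibly on~$Z$, then each set
$\{\, h \in H \mid d(z,hz) \le r \,\}$ is finite.
A product $X \times Y$ of $\CAT(0)$ spaces, with metric given by
$d^2 = d_X^2+d_Y^2$, is $\CAT(0)$, and its geodesic segments project onto
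geodesic segments of the factors (\cite[I.5.3, II.1.15]{BH99}).
If $H$ acts admissibly on $X$ and on~$Y$, then the diagonal action on
$X\times Y$ is admissible, because displacement can be minimized in each factor
separately.

We need two classical theorems.  The first is contained in
\cite[II.7.1]{BH99}.

\begin{theorem}[Flat Torus Theorem]\label{thm:FlatTorus}
If $A \cong \Z^k$, with $k \ge 0$, acts admissibly on~$Z$, then $A$ preserves
and acts cocompactly on a convex subset of~$Z$ isometric to~$\E^k$.
\end{theorem}

\begin{theorem}[Bieberbach]\label{thm:Bieberbach}
A group acting properly discontinuously by isometries on~$\E^n$ has a finite
index subgroup isomorphic to~$\Z^k$ for some $k \ge 0$.
\end{theorem}

For effective actions, see \cite[\S 5.4]{Ratcliffe06}.
In general the kernel is finite, and an extension~$P$ of~$\Z^k$ with finite
kernel again has a finite index free abelian subgroup.
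Indeed, $P$ is finitely generated and its conjugacy classes are finite, so its
center has finite index.

\subsection{Quasiconvexity}
\label{subsec:Quasiconvexity}

A subset~$Q$ of a $\CAT(0)$ space is \emph{$\nu$--quasiconvex} if
$[p,q] \subseteq \nbd{Q}{\nu}$ for all $p,q \in Q$, and \emph{quasiconvex} if
this holds for some~$\nu$.
For $\lambda \ge 1$, a \emph{$\lambda$--chain} in a metric space is a sequence
$p_0,\dots,p_n$ such that
\[
   \lambda^{-1}|i-j| - \lambda \le d(p_i,p_j) \le \lambda\,|i-j|
   \qquad\text{for all $i$ and $j$.}
\]
A quasi-isometric embedding takes $\lambda$--chains to $\lambda'$--chains,
where $\lambda'$ depends only on $\lambda$ and the embedding.
The next lemma is the usual \v{S}varc--Milnor argument.

\begin{lemma}\label{lem:Chains}
Suppose $H$ acts admissibly on~$Y$ with a $\nu$--quasiconvex orbit~$Hy$.
Then $H$ is finitely generated and $h \mapsto hy$ is a quasi-isometric
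embedding.  For a suitable word metric, each $h \in H$ is the end of a
$(2\nu+1)$--chain $1=h_0,\dots,h_n=h$ in~$H$ such that every $h_i y$ lies
within~$\nu$ of $[y,hy]$.
\end{lemma}

\begin{proof}
Put $\ell = d(y,hy)$ and $n = \lfloor \ell \rfloor + 1$.
For $0 \le i \le n$, choose $h_i\in H$ with $h_i y$ within~$\nu$ of the point
of $[y,hy]$ at distance $\min(i,\ell)$ from~$y$, taking $h_0=1$ and $h_n=h$.
Each $h_{i-1}^{-1}h_i$ lies in the finite set
$S = \{\, s \in H \mid d(y,sy) \le 2\nu+1 \,\}$.
So $S$ generates~$H$, and
\[
   |h|_S - 1 \le d(y,hy) \le (2\nu+1)\,|h|_S
\]
for all~$h$.  Finally, $d_S(h_i,h_j) \le |i-j|$ and
$(2\nu+1)\,d_S(h_i,h_j) \ge d(h_iy,h_jy) \ge |i-j| - (2\nu+1)$.
\end{proof}

\section{Isolated flats}
\label{sec:IsolatedFlats}

This section contains the main lemma.
By a \emph{flat} we mean a subspace isometric to~$\E^k$ with $k \ge 2$.

\begin{definition}[Isolated flats]\label{def:IsolatedFlats}
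We say that a $\CAT(0)$ space~$X$ has \emph{isolated flats} if there are an
$\Isom(X)$--invariant family~$\F$ of flats, a constant~$B$, and a
function~$\psi$ such that
\begin{enumerate}
\item each flat of~$X$ lies in $\nbd{F}{B}$ for some $F \in \F$, and
\item $\nbd{F}{r} \cap \nbd{F'}{r}$ has diameter at most $\psi(r)<\infty$ for
   all $r \ge 0$ and all distinct $F,F' \in \F$.
\end{enumerate}
\end{definition}

As observed in \cite{Hruska05}, if $X$ is proper then \emph{only finitely many
members of~$\F$ meet a given ball}.
To see this, choose in each such member a point~$p$ of the ball and a point~$q$
with $d(p,q)=\psi(1)+1$.
The pairs $(p,q)$ lie in a compact subset of $X \times X$, and by~(2) the pairs
chosen for distinct members are more than~$1$ apart.

\begin{definition}[Linked points]
Two points of~$X$ are \emph{$R$--linked} if they are within~$R$ of each other,
or if both are within~$R$ of the same flat.
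\end{definition}

\begin{lemma}[Main lemma]\label{lem:Linked}
Suppose $H$ acts admissibly on $X$ and on~$Z$, and that $X$ has isolated flats.
Fix $x \in X$, $z \in Z$, and $R \ge 0$.
There is a constant~$C$ such that
\[
   [hz,kz] \subseteq \nbd{Hz}{C}
\]
for all $h,k \in H$ for which $hx$ and $kx$ are $R$--linked.
\end{lemma}

\begin{proof}
Translating by $h^{-1}$, we may assume that $h=1$.
We claim that the set of $k \in H$ for which $x$ and $kx$ are $R$--linked is
covered by finitely many cosets~$Ag$, where $g \in H$ and $A \le H$ is free
abelian of finite rank.

The elements with $d(x,kx) \le R$ form finitely many cosets of the trivial
group.  For any other~$k$, choose $F \in \F$ within $R+B$ of both $x$ and~$kx$.
Then $F$ and $k^{-1}F$ both meet the closed ball of radius $R+B$ about~$x$, so
there are only finitely many possibilities for the pair $(F,k^{-1}F)$.
If $k$ and~$g$ give the same pair, then $kg^{-1}F=F$.
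Thus each pair accounts for at most one right coset of the stabilizer of~$F$
in~$H$.  The claim follows by applying Theorem~\ref{thm:Bieberbach} to these
stabilizers.

It remains to find~$C$ for the elements~$k$ of a single coset~$Ag$.
By Theorem~\ref{thm:FlatTorus}, the group $A$ acts cocompactly on a nonempty
closed convex set $E \subseteq Z$.
Choose $r$ so that $\nbd{E}{r}$ contains $z$ and~$gz$.
This neighborhood is convex and $A$--invariant, so it contains $[z,kz]$ for all
$k \in Ag$.  By cocompactness it lies in $\nbd{Az}{C}$ for some~$C$.
\end{proof}

\section{The Relative Fellow Traveller Property}
\label{sec:rftp}

\begin{definition}[Relative Fellow Traveller Property]
A space~$X$ has the \emph{Relative Fellow Traveller Property} if for all
$\lambda$ and~$\epsilon$ some constant~$L$ satisfies the following condition.
Any two $(\lambda,\epsilon)$--quasigeodesic paths with the same endpoints can
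be cut into consecutive, possibly degenerate, subpaths
\[
   \alpha_0\,\beta_1\,\alpha_1 \cdots \beta_m\,\alpha_m
   \qquad\text{and}\qquad
   \alpha'_0\,\beta'_1\,\alpha'_1 \cdots \beta'_m\,\alpha'_m
\]
so that each $\alpha_i$ is at Hausdorff distance at most~$L$ from~$\alpha'_i$,
and each $\beta_i \cup \beta'_i$ lies in the $L$--neighborhood of a flat.
\end{definition}

We use this property once, to discard the parts of a chain that stray from the
geodesic.

\begin{lemma}[Shortcuts]\label{lem:Shortcut}
Let $X$ be a $\CAT(0)$ space with the Relative Fellow Traveller Property.
For each~$\lambda$ there is an~$R$ such that every $\lambda$--chain
$p_0,\dots,p_n$ in~$X$ has a subsequence from $p_0$ to~$p_n$ whose terms lie
within~$R$ of $[p_0,p_n]$ and whose consecutive terms are $R$--linked.
\end{lemma}

\begin{proof}
Parametrize the broken geodesic through the chain by $[0,n]$, so that it
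reaches $p_j$ at time~$j$ and has constant speed on each segment.
This path is a $\lambda$--Lipschitz $(\lambda,3\lambda)$--quasigeodesic.
Compare it with $[p_0,p_n]$ to obtain a constant $L$, depending only on
$\lambda$ and~$X$, and subpaths $\alpha_i$ and~$\beta_i$ as in the definition.

From the parameter interval of each~$\beta_i$, delete all integers except the
first and the last.  A deleted integer is interior to that interval, so it
belongs to the parameter interval of no other subpath and is neither $0$
nor~$n$.
Every surviving $j \in \{0,\dots,n\}$ is within~$1$ of the parameter interval
of some~$\alpha_i$, so $p_j$ is within $L+\lambda$ of $[p_0,p_n]$.
Two consecutive survivors either differ by~$1$ or lie in the parameter interval
of the same~$\beta_i$.  Hence $R=L+\lambda$ works.
\end{proof}

\section{Invariance of quasiconvexity}
\label{sec:Invariance}

\begin{proof}[Proof of Theorem~\ref{thm:Quasiconvex}]
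Orbit maps $G \to X$ are quasi-isometries, so $H$ is quasi-isometrically
embedded in~$G$ exactly when its orbit maps to~$X$ are quasi-isometric
embeddings.  By Lemma~\ref{lem:Chains}, this is the case if $H$ is quasiconvex.

Conversely, suppose that $h \mapsto hx$ is a quasi-isometric embedding, and let
$h \in H$.  The vertices of a geodesic from $1$ to~$h$ in a Cayley graph of~$H$
map to a $\lambda$--chain in~$X$, with $\lambda$ independent of~$h$.
Let $\sigma$ be the broken geodesic through the subsequence given by
Lemma~\ref{lem:Shortcut}.
Then $[x,hx] \subseteq \nbd{\sigma}{R}$ by Lemma~\ref{lem:Broken}, and
$\sigma \subseteq \nbd{Hx}{C}$ by Lemma~\ref{lem:Linked} with $(Z,z)=(X,x)$.
Neither $R$ nor~$C$ depends on~$h$, so $Hx$ is $(R+C)$--quasiconvex.
\end{proof}

\section{Equivariant quasi-isometries}
\label{sec:Equivariance}

We now run the same argument in a product.

\begin{proposition}[Geodesics pass near the same group elements]
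\label{prop:Between}
Suppose $H$ acts admissibly on $X$ and on~$Y$, with quasiconvex orbits $Hx$
and~$Hy$.  Assume that $X$ has isolated flats and the Relative Fellow Traveller
Property.  For each~$r$ there is an~$r'$ such that, for all $h,k \in H$,
\begin{align*}
   d\bigl(kx,[x,hx]\bigr) \le r
      &\quad\Longrightarrow\quad d\bigl(ky,[y,hy]\bigr) \le r', \\
   d\bigl(ky,[y,hy]\bigr) \le r
      &\quad\Longrightarrow\quad d\bigl(kx,[x,hx]\bigr) \le r'.
\end{align*}
\end{proposition}

\begin{proof}
All constants below are independent of $h$ and~$k$.
Let $Hy$ be $\nu$--quasiconvex.
Lemma~\ref{lem:Chains} gives a $(2\nu+1)$--chain $1=h_0,\dots,h_n=h$ in~$H$
with every $h_iy$ within~$\nu$ of $[y,hy]$.
By the same lemma the orbit map $H \to X$ is a quasi-isometric embedding, so
the points $h_i x$ form a $\lambda$--chain for some constant~$\lambda$.
Let $1=g_0,\dots,g_m=h$ be the subsequence of the~$h_i$ that
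Lemma~\ref{lem:Shortcut} selects for this chain.
We may take the constant~$R$ of that lemma to be at least~$\nu$.

Put $z=(x,y)$, and let $\sigma=(\sigma_X,\sigma_Y)$ be the broken geodesic in
$Z = X \times Y$ through $g_0z,\dots,g_mz$.
Applying Lemma~\ref{lem:Linked} in~$Z$ and Lemma~\ref{lem:Broken} in each
factor, we find that
\begin{enumerate}
\item $\sigma \subseteq \nbd{Hz}{C}$ for a constant~$C$, and
\item $\sigma_X$ and $\sigma_Y$ are at Hausdorff distance at most~$R$ from
   $[x,hx]$ and $[y,hy]$ respectively.
\end{enumerate}

Suppose $d\bigl(kx,[x,hx]\bigr) \le r$.
By~(2), some $\sigma_X(t)$ is within $r+R$ of~$kx$.
By~(1), there is $g \in H$ with $d\bigl(gz,\sigma(t)\bigr) \le C$.  Then
\[
   d(kx,gx) \le r+R+C
   \qquad\text{and}\qquad
   d\bigl(gy,[y,hy]\bigr) \le C+R.
\]
The first inequality confines $k^{-1}g$ to a fixed finite set, and therefore
bounds $d(ky,gy)$.  Together with the second, this proves the first
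implication.  Since (1) and~(2) are symmetric in $X$ and~$Y$, the other
implication follows in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Equivariant}]
Fix $x \in X$, put $y=f(x)$, and choose $r$ so that $Gx$ and $Gy$ are
$r$--dense, and in particular quasiconvex.
Apply Proposition~\ref{prop:Between} with $H=G$.
Each point of $[x,hx]$ is within~$r$ of some~$kx$, and then $f(kx)=ky$ is
within~$r'$ of $[y,hy]$.
Each point of $[y,hy]$ is within~$r$ of some $ky=f(kx)$, and then $kx$ is
within~$r'$ of $[x,hx]$.
So the Hausdorff distance from $f\bigl([x,hx]\bigr)$ to $[y,hy]$ is bounded
independently of~$h$.
Every segment in~$X$ is at Hausdorff distance at most~$r$ from a translate of
some $[x,hx]$, so the theorem holds for segments.
For a ray or line, exhaust it by segments and apply the Arzel\`a--Ascoli
theorem to the corresponding segments in~$Y$.
\end{proof}

\section{Limit sets of quasiconvex subgroups}
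\label{sec:LimitSets}

For a proper $\CAT(0)$ space~$X$, the cone topology makes
$\overline{X} = X \cup \partial X$ a compact metrizable space in which
$\partial X$ is closed, and isometries of~$X$ extend to homeomorphisms
of~$\overline{X}$ (\cite[II.8]{BH99}).
Points $p_n \in X$ converge to $\xi \in \partial X$ exactly when the segments
$[x,p_n]$ converge to the ray $[x,\xi)$ uniformly on bounded intervals.
In that case
\begin{equation}\label{eq:Limit}
   d\bigl(q,[x,p_n]\bigr) \to d\bigl(q,[x,\xi)\bigr)
   \qquad\text{for each $q \in X$,}
   \tag{$*$}
\end{equation}
since the nearest points to~$q$ all lie within $2\,d(x,q)$ of~$x$.
Moving the~$p_n$ a bounded distance does not change their limit, so neither the
limit set nor the statement of Theorem~\ref{thm:LimitSet} depends on
basepoints.

\begin{proof}[Proof of Theorem~\ref{thm:LimitSet}]
Let $H=H_1$ act on $X=X_1$ as given and on $Y=X_2$ through~$\eta$.
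Choose $x$, $y$, and~$\nu$ so that $Hx$ and $Hy$ are $\nu$--quasiconvex.
Take the closure of the orbit $H(x,y)$ in $\overline{X}\times\overline{Y}$, and
let $\Gamma$ be its intersection with $\partial X \times \partial Y$.
Then $\Gamma$ is a compact $H$--invariant subset of
$\Lambda H_1 \times \Lambda H_2$.
A sequence in~$H$ tends to infinity in~$X$ if and only if it does so in~$Y$,
because both actions are properly discontinuous.
Passing to subsequences, we see that both projections
$\pi_i\colon \Gamma \to \Lambda H_i$ are onto.

We show that $\pi_1$ is injective.
Let $(\xi,\zeta) \in \Gamma$, say $h_nx \to \xi$ and $h_ny \to \zeta$.
The ray $[x,\xi)$ lies in $\nbd{Hx}{\nu}$, since each $[x,h_nx]$ does.
Hence the set
\[
   K_\xi = \bigl\{\, k \in H \bigm| d\bigl(kx,[x,\xi)\bigr) < \nu+1 \,\bigr\}
\]
is infinite, and $K_\xi\, y$ is unbounded.
If $k \in K_\xi$, then by~\eqref{eq:Limit} we have
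$d\bigl(kx,[x,h_nx]\bigr) \le \nu+1$ for large~$n$.
Proposition~\ref{prop:Between} with $r=\nu+1$ gives
$d\bigl(ky,[y,h_ny]\bigr) \le r'$ for these~$n$.
Letting $n \to \infty$, we obtain
\[
   K_\xi\, y \subseteq \mathcal{N}_{r'}\bigl([y,\zeta)\bigr).
\]
If also $(\xi,\zeta') \in \Gamma$, then the same unbounded set lies within~$r'$
of $[y,\zeta')$.
So the distance to $[y,\zeta')$ is a nonnegative convex function along
$[y,\zeta)$ that vanishes at~$y$ and is at most~$2r'$ at arbitrarily distant
points.  It is therefore zero, and $\zeta=\zeta'$.

The second implication of Proposition~\ref{prop:Between} shows in the same way
that $\pi_2$ is injective.
Each $\pi_i$ is now an equivariant continuous bijection from a compact space to
a Hausdorff space, and hence a homeomorphism.
The required map is $\partial\eta = \pi_2 \circ \pi_1^{-1}$.
Indeed, if $h_nx \to \xi \in \Lambda H_1$, then every subsequential
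limit~$\zeta$ of $h_ny$ satisfies $(\xi,\zeta)\in\Gamma$, so that
$h_ny \to \partial\eta(\xi)$.
\end{proof}

\end{document}
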